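# Uniform stability of syzygy bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sarkar proved that syzygy bundles of line bundles are stable on a variety of Picard rank one on which every ample line bundle has two independent sections. We remove both hypotheses in exchange for an explicit bound. If $H$ is ample and globally generated on a smooth projective $n$-fold and $\kappa H-K_X$ is nef, with $\kappa\ge0$ an integer, then the syzygy bundle of $mH$ is $H$-stable for $m\ge 3n(\kappa+n+1)/\log n$. For $\kappa\geq\max(n,5)$ this is optimal up to an absolute constant. In Picard rank one we prove a theorem that contains Sarkar's and covers adjoint bundles. In arbitrary rank, we show that a torsion-free sheaf is Gieseker stable if and only if the syzygy sheaves of its large twists are slope stable.

## 1. Introduction

Throughout, $X$ is a smooth projective variety of dimension $n\ge2$ over an algebraically closed field of characteristic zero. Line bundles are written additively, $\log$ is the natural logarithm, and "stable" means slope stable. For a globally generated torsion-free sheaf $E$, put
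$$M_E=\ker\big(H^0(E)\otimes\mathcal O_X\to E\big).$$

### Previous results

*Picard rank one.* Sarkar [Sa, Theorem A] proved that $M_L$ is stable for every nontrivial globally generated line bundle $L$, provided that every ample line bundle on $X$ has $h^0\ge2$. He also gave unstable examples when this condition fails. Earlier, Jiang and Ren [JR] gave a criterion in terms of the Hilbert polynomial and applied it to several classes of varieties with $-K_X$ nef.

*Arbitrary Picard rank.* Ein, Lazarsfeld and Mustopa [ELM] conjectured that $M_{mH+P}$ is $H$-stable for $m\gg0$. Rekuski [R1] proved this in every characteristic. His criterion is effective, but it involves $H^n$, the sectional genus and $h^0(mH+P)$. For example, on a canonically embedded surface, Noether's inequality shows that it applies to $mK_X$ (with $H=K_X$) only if $m>K_X^2$. Uniform results are known for special classes, such as abelian varieties [CL]. The polarization cannot be chosen arbitrarily [DHJS].

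*Higher rank.* For a stable bundle $E$, stability of $M_{E(m)}$ for large $m$ is due to Butler on curves [Bu] and to Basu and Pal on surfaces [BP]; see also [MR]. Rekuski treated Gieseker stable sheaves on del Pezzo surfaces [R2]. In higher dimension the problem is posed in [Mi, Question 1.2(ii)], and Ulrich bundles are treated in [Mi, Mon].

### New results

The first theorem needs neither of Sarkar's hypotheses.

**Theorem 1.**

(i) *Let $H$ be ample and globally generated, and let $P$ be a line bundle with $P\cdot H^{n-1}\le0$. Let $\kappa\ge0$ be an integer such that $\kappa H+P-K_X$ is nef. If*
$$m\ \ge\ \frac{3n}{\log n}\,(\kappa+n+1),$$
*then $L=mH+P$ is globally generated and $M_L$ is $H$-stable.*

(ii) *For all integers $n\ge2$ and $\kappa\ge5$ there is an $n$-fold $X$ with a very ample $H$ such that $\kappa H-K_X$ is nef and $M_{mH}$ is not $H$-semistable whenever*
$$1\le m\le\frac{n-1}{2\log n}\,(\kappa-2).$$

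Thus, for $\kappa\ge\max(n,5)$, the optimal uniform threshold has order exactly $n\kappa/\log n$. For canonically embedded surfaces, (i) gives stability of $M_{mK_X}$ for all $m\ge35$.

**Corollary.** *There is a number $m(n)$, depending only on $n$, such that $M_{mA}$ is $A$-stable whenever $A$ is ample, $A-K_X$ is nef and $m\ge m(n)$.*

This covers the pluricanonical bundles of all canonically polarized manifolds, and the multiples of any ample line bundle on a Fano or Calabi–Yau manifold.

Now suppose that $X$ has Picard rank one. Normalize degrees so that an ample generator has degree $1$, and put
$$h(t)=\max\{h^0(N):\deg N=t\},\qquad a=\min\{t:h(t)\ge2\}.$$

**Theorem 2.** *Let $X$ have Picard rank one, and let $L$ be a nontrivial globally generated line bundle of degree $l$. Then $M_L$ is stable in each of the following cases.*

(a) *Every line bundle of degree $a$ has $h^0\ge2$, and*
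$$\frac{h(k)-1}{k}<\frac{h^0(L)-1}{l}\quad\text{for the $a-1$ integers } k \text{ with } l-a<k<l.$$

(b) *$L-K_X-4n^2A$ is nef for some line bundle $A$ with $h^0(A)\ge2$.*

(c) *$L-K_X-nA$ is ample for some ample globally generated line bundle $A$.*

Sarkar's theorem is the case $a=1$ of (a). Parts (b) and (c) apply on every variety of Picard rank one. The range in (c) is the one in which Kodaira vanishing and Castelnuovo–Mumford regularity give global generation. By Theorem 1(ii), the analogue of (c) in higher Picard rank is false for $n\ge4$. Example 6.2 shows that the term $K_X$ cannot be omitted from (b) or (c).

**Theorem 3.** *Let $H$ be ample and let $E\neq0$ be a torsion-free sheaf. For all sufficiently large $m$, the sheaf $M_{E(mH)}$ is slope stable (respectively, slope semistable) with respect to $H$ if and only if $E$ is Gieseker stable (respectively, Gieseker semistable) with respect to $H$.*

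This answers [Mi, Question 1.2(ii)] in every dimension $n\geq 2$.

### Methods and credit

Following Butler and Rekuski, we turn a destabilizing subsheaf into a globally generated sheaf $G$ with many sections. The main new step is to split $G$, using the Grauert–Mülich theorem, into a part of bounded rank and a part of small slope. For line bundles this reduces stability to a lower bound for the number of conditions imposed by a divisor, in the spirit of the comparison with linear stability on curves in [MS]. Our upper bounds for sections are of Le Potier–Simpson type [HL, §3.3].

Theorem 2 starts from Coandă's use of Green's vanishing theorem [Co, Gr] and from Sarkar's pencil argument. We add a maximum principle and two estimates for the Hilbert polynomial. One of them uses Markov's inequality in the manner of [RC].

## 2. Restriction to curves

Let $H$ be ample and globally generated. Put $d=H^n$, $\deg G=c_1(G)\cdot H^{n-1}$ and $G(j)=G\otimes\mathcal O(jH)$.

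Fix a finite morphism $\pi:X\to\mathbb P^n$ defined by sections of $H$, and let $C$ be the preimage of a general line. It is a smooth irreducible curve, of genus $g$ say, cut out by sections $s_1,\dots,s_{n-1}$ of $H$. It avoids any given closed subset of codimension two and is not contained in any given divisor. Put
$$w_j=\binom{j+n-2}{n-2},\qquad B(x)=\frac{x(x+1)\cdots(x+n-1)}{n!},\qquad \varphi(u)=\frac{B(u+1)-1}{u}.$$
Here $w_j$ is the number of monomials of degree $j$ in the $s_i$. With $x_+=\max(x,0)$, we have
$$\sum_{j\ge0}w_j\,(p-j)_+=B(p)\qquad(p\in\mathbb Z_{\ge0}).\tag{2.1}$$

Let $G$ be torsion-free. It is locally free near $C$, and $I_C^j/I_C^{j+1}\cong\mathcal O_C(-j)^{\oplus w_j}$. Filtering sections by their order of vanishing along $C$ gives
$$h^0(G)\le\sum_{j\ge0}w_j\,h^0(G|_C(-j)).\tag{2.2}$$
The *$C$-slopes* $\nu_1\ge\dots\ge\nu_{\operatorname{rk}G}$ of $G$ are the Harder–Narasimhan slopes of $G|_C$ for general $C$, each repeated according to the rank of its factor. They sum to $\deg G$. They are nonnegative if $G$ is globally generated.

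**Lemma 2.1.** *Let $u\ge1$ be an integer. If all $C$-slopes of $G$ lie in $[0,ud]$, then*
$$h^0(G)-\operatorname{rk}G\le\varphi(u)\deg G.$$

*Proof.* A semistable bundle $T$ of slope $\nu$ on $C$ satisfies
$$h^0(T)\le(\nu+1)_+\operatorname{rk}T.\tag{2.3}$$
Indeed, it has no sections if $\nu<0$. If $\nu\geq0$, it has none after twisting down by $\lfloor\nu\rfloor+1$ points.

By (2.2), $h^0(G)\le\sum_i\psi(\nu_i)$, where $\psi(\nu)=\sum_jw_j(\nu-jd+1)_+$. The function $\psi$ is convex and $\psi(0)=1$. By (2.1),
$$\psi(ud)-1=ud+\sum_{j=1}^uw_j\big((u-j)d+1\big)\le d\,\big(B(u+1)-1\big).$$
Hence $\psi(\nu)\le1+\varphi(u)\nu$ on $[0,ud]$. Summing over the $\nu_i$ proves the lemma. ∎

The next lemma is a form of the Grauert–Mülich theorem [HL, §3.1]. We recall the standard proof because $H$ need not be very ample.

**Lemma 2.2.** *If $\nu_i-\nu_{i+1}>d$, then there is a saturated subsheaf $G'\subset G$ with $C$-slopes $\nu_1,\dots,\nu_i$, such that $G/G'$ has the remaining $C$-slopes.*

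*Proof.* Let $Z$ be the variety of pairs $(x,\lambda)$, where $x\in X$ and $\lambda$ is a line through $\pi(x)$. The projection $q:Z\to X$ is a $\mathbb P^{n-1}$-bundle. The fibres of the other projection are the preimages of lines, and $T_{Z/X}|_C\cong\mathcal O_C(-1)^{\oplus(n-1)}$.

Over a dense open set of lines, the relative Harder–Narasimhan filtration gives a subbundle $\mathcal G\subset q^*G$ carrying the first $i$ slopes. Its second fundamental form along the fibres of $q$ is a map
$$T_{Z/X}\otimes\mathcal G\to q^*G/\mathcal G.$$
This map vanishes on a general $C$, since $\nu_i-d>\nu_{i+1}$.

So the rational map defined by $\mathcal G$, from the generic fibre of $q$ to the Grassmannian of the generic stalk of $G$, has zero differential. In characteristic zero it is therefore constant. Its value defines a saturated subsheaf $G'\subset G$. The saturated subsheaves $q^*G'$ and $\mathcal G$ agree generically, hence wherever $\mathcal G$ is defined. ∎

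**Lemma 2.3.** *Let $p\geq t\geq 1$ be integers, and let $L$ be a line bundle with $L-K_X-(p+n+1)H$ nef. Then $h^0(L)-1\ge dB(p)$. Moreover, every effective divisor $D$ of degree $\delta$ with $0<\delta\le td$ satisfies*
$$h^0(L)-h^0(L-D)\ \ge\ \delta\,\frac{B(p)-B(p-t)}{t}.$$

*Proof.* Let $0\le j\le p$. By Kodaira vanishing and the Koszul resolution of $\mathcal O_C$, the map $H^0(L-jH)\to H^0(L|_C(-j))$ is surjective. By adjunction,
$$\deg L|_C(-j)\ge2g-2+(p+2-j)d\ge2g+(p-j)d.$$
Hence $h^0(L|_C(-j))\ge(p-j)d+1$. Also, every subscheme of $C$ of length at most $(p-j)d$ imposes independent conditions on $H^0(L|_C(-j))$.

Let $T$ be $X$ or $D$, and choose $C\not\subset D$. The scheme $T$ is Cohen–Macaulay, so the $s_i$ form a regular sequence on $T$ along $T\cap C$. If $I$ is the ideal they generate in $\mathcal O_T$, then $I^j/I^{j+1}$ is locally free over $\mathcal O_{T\cap C}$ on the monomials of degree $j$.

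Choose sections of $L-jH$ whose restrictions to $T\cap C$ are independent, and multiply them by these monomials. As $j$ varies, the resulting sections of $L$ are independent on $T$, because their leading terms in the $I$-adic filtration are independent.

For $T=X$ this gives $h^0(L)\ge dB(p)+1$. For $T=D$, the scheme $D\cap C$ has length $\delta$, and we obtain
$$h^0(L)-h^0(L-D)\ge\sum_{j=0}^pw_j\min\{\delta,(p-j)d\}\ge\frac\delta t\sum_{j=0}^pw_j\min\{t,p-j\}.$$
By (2.1), the last sum equals $B(p)-B(p-t)$. ∎

### The quotient attached to a destabilizing subsheaf

Let $E$ be torsion-free and globally generated, with $\deg E>0$. Put
$$V=H^0(E),\qquad\rho=\frac{h^0(E)-\operatorname{rk}E}{\deg E},$$
so that $\mu(M_E)=-1/\rho$.

Suppose that $F\subset M_E$ is saturated, with $0<\operatorname{rk}F<\operatorname{rk}M_E$ and $\mu(F)\ge\mu(M_E)$. Put $G=(V\otimes\mathcal O_X)/F$. This sheaf is globally generated. It is torsion-free, being an extension of $E$ by $M_E/F$. The composite $V\to H^0(G)\to H^0(E)$ is the identity, so we regard $V$ as a subspace of $H^0(G)$. Since $\deg G=-\deg F$, we have
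$$\dim V-\operatorname{rk}G=\operatorname{rk}F\ge\rho\deg G,\qquad\deg G<\deg E.\tag{2.4}$$
Equality holds in the first inequality exactly when $\mu(F)=\mu(M_E)$.

## 3. Proof of Theorem 1(i)

Put
$$r=\kappa+n+1\ge3,\qquad p=m-r,\qquad t=3r,\qquad u=m-t,\qquad x=r/m.$$
The hypothesis says that $3nx\le\log n$. In particular $x<1/8$, so $u>5r$ and $p>t$.

The bundle $L-K_X-(p+n+1)H=\kappa H+P-K_X$ is nef. Thus $L$ is $0$-regular with respect to $H$ by Kodaira vanishing, and so it is globally generated. We have $\deg L\le md$. Lemmas 2.3 and 2.1 therefore give, for $\rho=(h^0(L)-1)/\deg L$,
$$\frac{B(p)}m\le\rho<\frac{B(m+1)}m.\tag{3.1}$$

**Step 1. We show that $\varphi(u)<\rho$.** Since $u+1\le p$, each factor of
$$\frac{B(u+1)}{B(p)}=\prod_{i=0}^{n-1}\frac{u+1+i}{p+i}$$
is at most $1$. Keeping the first two factors bounds this ratio by $(u+2)^2/(p+1)^2$. Since $u\ge4$ and $r\ge3$,
$$\frac{m(u+2)^2}{u}\le m(u+5)\le\Big(m-\frac{3r-5}2\Big)^2\le(p+1)^2.$$
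Hence $\varphi(u)<B(u+1)/u\le B(p)/m\le\rho$.

**Step 2. We show that every effective divisor $D$ with $0<\deg D\le td$ satisfies**
$$h^0(L-D)-1<\rho\deg(L-D).\tag{3.2}$$
We have $1-4x/3\ge\exp(-3x/2)$ for $0\le x\le1/8$. Consequently
$$\frac{B(p)}{B(m+1)}\ge\Big(1-\frac{r+1}{m+1}\Big)^n\ge\Big(1-\frac{4x}3\Big)^n\ge\exp(-3nx/2).$$
Since $p+n-1\le m$, we also have
$$\frac{B(p-t)}{B(p)}=\prod_{i=0}^{n-1}\Big(1-\frac t{p+i}\Big)\le(1-3x)^n\le\exp(-3nx).$$
Write $y=3nx\le\log n$, so that $m/t=n/y$. Then
$$\frac mt\cdot\frac{B(p)-B(p-t)}{B(m+1)}\ge\frac ny\,e^{-y/2}(1-e^{-y})=ne^{-y}\,\frac{\sinh(y/2)}{y/2}\ge1.$$
Lemma 2.3 and (3.1) now give $h^0(L)-h^0(L-D)>\rho\deg D$, which is (3.2).

**Step 3. Conclusion.** Suppose that $M_L$ is not stable, and take $F$ and $G$ as in (2.4). Let $\nu_1$ be the largest $C$-slope of $G$.

If $\nu_1\le ud$, Lemma 2.1 gives $0<\operatorname{rk}F\le\varphi(u)\deg G$. By Step 1, this contradicts (2.4).

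So $\nu_1>ud$. The other $C$-slopes are nonnegative, and their sum is less than $td$. Since $u-t>1$, Lemma 2.2 gives a saturated rank one subsheaf $N\subset G$ of degree $\nu_1$, such that the $C$-slopes of $G/N$ lie in $[0,ud]$. (If $G$ has rank one, take $N=G$.) Put $W=V\cap H^0(N)$. Lemma 2.1 and Step 1 give
$$\dim(V/W)-\operatorname{rk}(G/N)\le\rho\deg(G/N).\tag{3.3}$$
We claim that
$$\dim W-1<\rho\deg N.\tag{3.4}$$
This is clear if $W=0$. Otherwise the composite $N\to G\to L$ is nonzero, since it is injective on $W$. Hence $N^{\vee\vee}\cong L-D$ for an effective divisor $D$. From $ud<\deg N\le\deg G<\deg L\le md$ we get $0<\deg D<td$. So (3.4) follows from (3.2).

Adding (3.3) and (3.4) contradicts (2.4). ∎

*Proof of the Corollary.* Kollár's effective base point freeness theorem [Ko] gives a positive integer $b$, depending only on $n$, such that $bA$ is globally generated whenever $A$ and $2A-K_X$ are ample. Put $H=bA$, $m'=\lceil m/b\rceil$ and $P=(m-m'b)A$. Then $mA=m'H+P$, we have $P\cdot H^{n-1}\le0$, and $H+P-K_X$ is nef. Theorem 1(i) applies with $\kappa=1$ once $m\ge3n(n+2)b/\log n$. ∎

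## 4. Proof of Theorem 2

In this section degrees are normalized as in Theorem 2. Put $\kappa=\deg K_X$ and $\rho=(h^0(L)-1)/l>0$. The numbers $h(t)$ are finite by Lemma 2.1, and $h(0)=1$.

The Euler characteristic of a line bundle of degree $t$ is a polynomial $\chi(t)$ of degree $n$. By Kodaira vanishing,
$$h^0(N)=h(t)=\chi(t)\qquad\text{if }\deg N=t>\kappa.\tag{4.1}$$
In particular $\chi$ vanishes at all integers strictly between $\kappa$ and $0$, so $\kappa\ge-n-1$.

**Lemma 4.1** (Green; see [Gr, 3.a.1] and [Co]). *If $F\subset M_L$ has rank $r>0$, then $h^0(-\det F)\ge r+1$.*

*Proof.* Put $V=H^0(L)$. The inclusion $F\subset V\otimes\mathcal O_X$ gives a map $\bigwedge^rV^*\to H^0(-\det F)$. For general $x$, the fibre $F_x\subset V$ is an $r$-dimensional space of sections vanishing at $x$.

Take general points $x_0,\dots,x_r$. Let $\sigma_i\in H^0(-\det F)$ be the image of the wedge product of the evaluation functionals at the $x_j$ with $j\ne i$. Then $\sigma_i(x_j)=0$ for $j\ne i$. Also $\sigma_i(x_i)\ne0$, because $r$ general points impose independent conditions on $F_{x_i}$. So the $\sigma_i$ are independent. ∎

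**Lemma 4.2** (compare [Sa, §3]). *Let $\deg A_0=a$ and $h^0(A_0)\ge2$. For every line bundle $N$,*
$$h^0(N+A_0)\ge2h^0(N)-h^0(N-A_0).$$
*The inequality is strict if $N+A_0$ is globally generated. In particular, for all $t$,*
$$h(t+a)\ge2h(t)-h(t-a).\tag{4.2}$$

*Proof.* By minimality of $a$, two independent sections of $A_0$ have no common divisorial zero. Their common zero scheme $\Sigma$ is nonempty, since $A_0$ is ample and $n\ge2$. Take sections in the Koszul sequence
$$0\to\mathcal O(N-A_0)\to\mathcal O(N)^{\oplus2}\to I_\Sigma\otimes\mathcal O(N+A_0)\to0.$$
This gives the first two statements. For (4.2), choose $N$ of degree $t$ with $h^0(N)=h(t)$. ∎

### A maximum principle

Suppose that $M_L$ is not stable. Take $F\subset M_L$ of smaller positive rank with $\mu(F)\ge\mu(M_L)$, and put $k_0=-\deg F$. Lemma 4.1 gives $0<k_0<l$ and $(h(k_0)-1)/k_0\ge\rho$. Define
$$\sigma=\max_{0<t<l}\frac{h(t)-1}{t}\ \ge\rho,\qquad f(t)=h(t)-1-\sigma t.$$
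Then $f(t)\le0$ for $0\le t<l$. Let $k$ be the largest integer in $(0,l)$ with $f(k)=0$.

Since $h(k)\ge2$, we have $k\ge a$. By (4.2), $f(k+a)\ge-f(k-a)\ge0$. Maximality of $k$ therefore forces $k\ge l-a$.

Suppose that $k=l-a$. We can write $L=N+A_0$ with $\deg A_0=a$, $h^0(A_0)\ge2$ and $h^0(N)=h(k)$. In case (a), choose $N$ first. In cases (b) and (c) we have $\deg A\ge a$, hence $k>\kappa$; choose $A_0$ first and use (4.1). Lemma 4.2 now gives
$$1+\sigma l\ge h^0(L)>2h(k)-h(k-a)\ge1+\sigma l,$$
which is impossible. Hence
$$l-a<k<l.\tag{4.3}$$
This contradicts the hypothesis in (a), so **case (a) is proved**.

In the other two cases, put $Q(t)=\chi(t)-1-\sigma t$. It agrees with $f$ at all integers $t>\kappa$. In particular $Q(k)=0$ and $Q(l)=(\rho-\sigma)l\le0$.

### Case (c)

Let $\alpha=\deg A\ge a$, and let $\Theta$ be a line bundle of degree $1$. Let $Y_j$ be a smooth intersection of $j$ general members of $|A|$, with $Y_0=X$. Newton's interpolation formula, the Koszul complex and adjunction give
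$$\chi(\kappa+1+s\alpha)=\sum_{j=0}^nc_j\binom sj,\qquad c_j=\chi\big(Y_j,K_{Y_j}+\Theta|_{Y_j}\big).$$
Each $c_j$ is nonnegative by Kodaira vanishing, and $c_n=A^n>0$.

For real $s\ge n-1$, the polynomial $\binom sj$ is a product of nonnegative increasing linear functions. It is therefore convex there, and strictly convex if $j\ge2$. Hence $Q$ is strictly convex on $[\kappa+1+(n-1)\alpha,\infty)$.

By hypothesis $l\ge\kappa+1+n\alpha$, so by (4.3) this interval contains $k-1$. But $Q(k-1)\le0$, $Q(k)=0$ and $Q(l)\le0$, contradicting strict convexity.

### Case (b)

We use Markov's inequality: a real polynomial $v$ of degree at most $n-1$ on a compact interval $I$ satisfies
$$\max_I|v'|\le\frac{2(n-1)^2}{|I|}\max_I|v|.$$

Put $J=4(n-1)^2+1$. Since $l\ge\kappa+4n^2a$ and $\kappa\geq -n-1$,
$$k-Ja\ge\kappa+(8n-6)a>\max(\kappa,0).$$
So the sequence $Q(k-ja)=f(k-ja)$, for $0\le j\le J$, starts at $0$, is nonpositive, and is convex by (4.2). The polynomial $v(s)=Q(k+sa)/s$, of degree $n-1$, therefore satisfies
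$$U:=v(-1)\ge v(-2)\ge\dots\ge v(-J)\ge0.$$
Since $J>n-1$, we have $U>0$. Since $v((l-k)/a)\le0$, there is a zero $s_0\in(-1,1)$ of $v$.

Let $I=[-J,s_0]$ and $\Lambda=\max_I|v'|$. Then $|I|>4(n-1)^2$, and the mean value theorem gives $\Lambda\ge U/2>0$. Every point of $I$ is within distance $1$ of one of the points $-J,\dots,-1,s_0$, and at these points $|v-U/2|\le U/2$. Thus
$$\max_I|v-U/2|\le U/2+\Lambda\le2\Lambda.$$
Markov's inequality for $v-U/2$ gives $\Lambda\le4(n-1)^2\Lambda/|I|<\Lambda$, a contradiction. ∎

## 5. Proof of Theorem 3

Replace $H$ by a very ample multiple $bH$, and treat the sheaves $E(iH)$, $0\le i<b$, separately. We may thus assume that $H$ is very ample, and we use the notation of Section 2. Put
$$e=\operatorname{rk}E,\qquad p_E(m)=\frac{\chi(E(m))}{e},\qquad\mu=\mu(E)+md,\qquad\rho=\frac{p_E(m)-1}{\mu}.$$
For large $m$, the sheaf $M=M_{E(m)}$ is defined and has slope $-1/\rho$. All implied constants below are independent of $m$ and of the sheaves $S$ considered.

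### Estimates

Define
$$R(\nu)=\frac d\nu\,B\Big(\frac{\nu+1-g}{d}\Big).$$
This is a Laurent polynomial with leading term $\nu^{n-1}/(n!\,d^{n-1})$. So there is $c>0$ such that, for large $m$,
$$R'(\nu)\ge c\,m^{n-2}\qquad\text{for all }\nu\ge md/4.\tag{5.1}$$
As polynomials in $m$, both $p_E(m)$ and $\mu R(\mu)$ have $(n-1)$-st backward difference $\mu+1-g$. For $p_E$ this is Riemann–Roch on $C$. Hence
$$\rho=R(\mu)+O(m^{n-3}).\tag{5.2}$$
In particular $\rho\sim m^{n-1}/n!$. Since $\varphi(u)\sim u^{n-1}/n!$, for large $m$ we have
$$\varphi(\lceil m/2\rceil)<\rho.\tag{5.3}$$

**Lemma 5.1.** *For large $m$, every slope semistable torsion-free sheaf $S$ of rank at most $5e$ and slope $\nu\in[md/4,\mu)$ satisfies $h^0(S)-\operatorname{rk}S<\rho\deg S$.*

*Proof.* By semistability and Lemma 2.2, consecutive $C$-slopes $\nu_i$ of $S$ differ by at most $d$. So $\nu_i=\nu+O(1)$. Put $y_i=(\nu_i+1-g)/d$.

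A semistable bundle $T$ of slope $\tau$ on $C$ satisfies $h^0(T)/\operatorname{rk}T\le(\tau+1-g)_+$ unless $0\le\tau\le2g-2$. In that range the excess is at most $g$, by (2.3). For each $i$, only boundedly many $j$ put $\nu_i-jd$ in that range, and for those $j$ we have $w_j=O(m^{n-2})$. Thus (2.2) gives
$$h^0(S)\le d\sum_i\sum_jw_j(y_i-j)_++O(m^{n-2}).$$
By (2.1), the inner sum is the piecewise linear interpolation of $B$ at the integers, evaluated at $y_i$. Since $B''=O(m^{n-2})$ in the relevant range, it equals $B(y_i)+O(m^{n-2})$. Expand $B$ about the mean of the $y_i$. The linear terms cancel, and we get
$$\frac{h^0(S)}{\deg S}\le R(\nu)+O(m^{n-3}).$$
Finally, $\mu-\nu\ge1/(5e^2)$, because degrees are integers. By (5.1), $R(\nu)\le R(\mu)-c\,m^{n-2}/(5e^2)$. The lemma now follows from (5.2). ∎

### From $E$ to $M$

Assume that $E$ is Gieseker semistable. We use a theorem of Le Potier [HL, Theorem 4.4.1]: for all sufficiently large $m$, every subsheaf $E'\subset E$ satisfies
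$$h^0(E'(m))\le p_E(m)\operatorname{rk}E'.\tag{5.4}$$
The inequality is strict if $E$ is Gieseker stable and $0<\operatorname{rk}E'<e$.

Suppose that $F\subset M$ and $G$ are as in (2.4). For large $m$ we have $\deg G<e\mu\le5emd/4$, so fewer than $5e$ of the $C$-slopes of $G$ exceed $md/4$. Hence, for large $m$, the interval $[md/4,md/2]$ contains an interval of length greater than $d$ that is free of $C$-slopes.

Lemma 2.2 gives a saturated subsheaf $G'\subset G$, possibly $0$ or $G$, such that:

- $\operatorname{rk}G'\le5e$, and all $C$-slopes of $G'$ are at least $md/4$;
- all $C$-slopes of $G/G'$ lie in $[0,md/2]$.

Restricting to a general $C$ shows that every torsion-free quotient of $G'$ has slope at least $md/4$. So all Harder–Narasimhan slopes of $G'$ on $X$ are at least $md/4$.

Let $G_+\subset G_0$ be the steps of the Harder–Narasimhan filtration of $G'$ carrying the slopes $>\mu$ and $\ge\mu$ respectively. Together with the later steps, they give a filtration
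$$0\subset G_+\subset G_0\subset\dots\subset G'\subset G.$$
It induces a filtration of $V\subset H^0(G)$. For each graded piece $S$, let $V_S\subset H^0(S)$ be the corresponding graded piece of $V$, and put
$$\varepsilon(S)=\dim V_S-\operatorname{rk}S-\rho\deg S.$$
By (2.4), $\sum_S\varepsilon(S)=\operatorname{rk}F-\rho\deg G\ge0$. We check that every term is nonpositive.

1. Let $S=G_+$. The map $G_+\to E(m)$ is zero, since $E(m)$ is slope semistable. So $V_S=0$, and $\varepsilon(S)<0$ unless $S=0$.
2. Let $S=G_0/G_+$, and let $E'(m)$ be its image in $E(m)$. Then $V_S$ injects into $H^0(E'(m))$. By (5.4),
$$\dim V_S\le h^0(E'(m))\le p_E(m)\operatorname{rk}E'\le p_E(m)\operatorname{rk}S=\operatorname{rk}S+\rho\deg S.$$
3. Each remaining Harder–Narasimhan factor $S$ of $G'$ has $\varepsilon(S)<0$, by Lemma 5.1.
4. Let $S=G/G'$. Lemma 2.1 and (5.3) give $\varepsilon(S)\le0$, strictly unless $\deg S=0$.

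Thus every $\varepsilon(S)$ is zero, and $\mu(F)=\mu(M)$. This proves that $M$ is semistable.

If such an $F$ exists, the equalities also give $G_+=0$, $G_0=G'$ and $\deg G'=\deg G=\operatorname{rk}F/\rho>0$. Since $\deg G<e\mu$, we get $0<\operatorname{rk}G_0<e$. Equality in item 2 then gives a subsheaf $E'$ of this rank with equality in (5.4). So $E$ is not Gieseker stable. Hence $M$ is stable whenever $E$ is Gieseker stable.

### From $M$ to $E$

Suppose that $E$ is not Gieseker stable. Fix $E'\subset E$ with $0<\operatorname{rk}E'<e$ and $p_{E'}(m)\ge p_E(m)$ for large $m$. If $E$ is not Gieseker semistable, choose $E'$ so that the inequality is strict. In either case $\mu(E')\ge\mu(E)$.

For large $m$, the subsheaf $M_{E'(m)}\subset M$ has smaller positive rank. Its slope is $-1/\rho'$, where
$$\rho'=\frac{p_{E'}(m)-1}{\mu(E')+md}.$$
If $\mu(E')=\mu(E)$, then $\rho'\ge\rho$, strictly when $p_{E'}(m)>p_E(m)$. If $\mu(E')>\mu(E)$, then $\rho'>\rho$, by (5.1) and by (5.2) for both $E$ and $E'$. So $M$ is not stable, and it is not semistable if $E$ is not Gieseker semistable. ∎

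## 6. Sharpness

We use subsheaves of the type considered in [Bu, DHJS]. For an effective divisor $D$ with $h^0(L-D)>0$, the kernel of $H^0(L-D)\otimes\mathcal O_X\to\mathcal O(L-D)$ is a subsheaf of $M_L$. It has rank $h^0(L-D)-1$ and degree at least $-\deg(L-D)$. Thus, with $\rho=(h^0(L)-1)/\deg L$, the bundle $M_L$ is not semistable if
$$h^0(L-D)-1>\rho\deg(L-D)>0.\tag{6.1}$$

### 6.1. Proof of Theorem 1(ii)

Let $\Gamma$ be a smooth plane curve of degree $c=\kappa+2\ge7$. Put $Y=\Gamma^{n-1}$ and $A=\mathcal O(1,\dots,1)$. Then $K_Y=(c-3)A$, and $\delta:=A^{n-1}=(n-1)!\,c^{n-1}$.

Let $X=\mathbb P_Y(\mathcal O\oplus A)$ be the bundle of one-dimensional quotients, with tautological class $\xi$. We also write $A$ for its pullback to $X$. For $b\ge1$, the line bundle $H=b\xi+A$ is very ample. We have $K_X=\kappa A-2\xi$, so $\kappa H-K_X=(\kappa b+2)\xi$ is nef. Moreover
$$H^n=\delta\big((b+1)^n-1\big),\qquad h^0(mH)=\sum_{i=0}^{mb}h^0(Y,(m+i)A).$$
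For fixed $m$ and $L=mH$, it follows that $\rho\to m^{n-1}/n!$ as $b\to\infty$.

Let $D\cong Y$ be the section given by the quotient $\mathcal O\oplus A\to\mathcal O$. Then $H|_D=A$ and $\deg D=\delta$. With $\gamma=h^0(\mathcal O_\Gamma(m))$,
$$h^0(L)-h^0(L-D)\le h^0(Y,mA)=\gamma^{n-1}.$$
So (6.1) holds for large $b$ provided that $\gamma^{n-1}<\delta m^{n-1}/n!$, that is,
$$\frac{\gamma}{cm}<n^{-1/(n-1)}.\tag{6.2}$$

If $m\le c-4$, then $\gamma=\binom{m+2}2$, and
$$\frac\gamma{cm}=\frac{m+3+2/m}{2c}<\frac12\le n^{-1/(n-1)}.$$
If $m\ge c-3$, then $h^1(\mathcal O_\Gamma(m))\le1$. Riemann–Roch gives $\gamma\le cm-c(c-3)/2+1\le cm-c(c-4)/2$. For $m$ in the stated range,
$$\frac\gamma{cm}\le1-\frac{\kappa-2}{2m}\le1-\frac{\log n}{n-1}<n^{-1/(n-1)}.$$
Thus (6.2) holds for each of the finitely many $m$ in question, and one large $b$ works for all of them. ∎

### 6.2. Example: the canonical class is needed in Theorem 2

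*For every $n\ge3$ and every even $l\ge4$, there is an $n$-fold with $\operatorname{Pic}X=\mathbb Z\Theta$ such that $h^0(\Theta)=1$, the bundle $2\Theta$ is globally generated, and $M_{l\Theta}$ is not semistable.*

As in [Sa], we use a weighted complete intersection. Take coordinates $x$ of weight $1$, $y_0,\dots,y_n$ of weight $2$, and $z_1,\dots,z_N$ of weight $l-1$, with $N\ge n$. Let $X$ be cut out by $N+1$ general forms of degree $2(l-1)$.

Then $X$ avoids the loci $\{x=y=0\}$ and $\{x=z=0\}$, which have dimensions $N-1$ and $n$. So $X$ is smooth, $\Theta=\mathcal O_X(1)$ is a line bundle, and $2\Theta$ is globally generated. The Lefschetz theorem for weighted complete intersections of dimension at least three [Mor, Theorem 3.7] gives $\operatorname{Pic}X=\mathbb Z\Theta$.

In degrees at most $l$, the section ring of $\Theta$ agrees with the polynomial ring. Hence $h^0(\Theta)=1$, and both $h^0((l-1)\Theta)$ and $h^0(l\Theta)$ equal $N+O(1)$ as $N\to\infty$. For large $N$, the divisor $D=\{x=0\}$ therefore satisfies (6.1) with $L=l\Theta$. ∎

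In particular, Sarkar's hypothesis $h^0\ge2$ cannot be weakened to $h^0\ge1$.
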